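\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\op}[1]{\mathbin{#1}}

\begin{document}

\title[Connected polymatroid minors]{The connectivity of polymatroid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gershkoff and Oxley showed that a connected $2$-polymatroid $M$ can be reduced to any connected minor $N$ by single-element deletions and contractions without ever losing connectedness. They conjectured that the same is true of $k$-polymatroids for all $k$. This paper proves their conjecture, and does so for arbitrary real-valued polymatroids. When $N$ is non-empty and $n \ge 1$ elements are to be removed, we show that the reduction can be done in at least $2^{n-1}$ ways. This bound is sharp, and we characterize the pairs $(M,N)$ that attain it. We also determine when the first element to be removed, or the whole order of removal, is forced.
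\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By a theorem of Tutte~\cite{wtt}, each element of a connected matroid $M$ can be either deleted or contracted so as to leave a connected matroid. Brylawski~\cite{bry} and Seymour~\cite{sey} showed that one can also retain a given connected minor $N$, provided the element is not in $N$. For polymatroids, both statements fail if the element is prescribed. However, Hall~\cite{hall} proved that every connected $k$-polymatroid with at least two elements has two elements for which Tutte's conclusion holds. Gershkoff and Oxley~\cite{go} proved that, for $2$-polymatroids, the conclusion of Brylawski and Seymour holds for some element when $N \neq M$. They conjectured that this remains true for all $k$-polymatroids. In this paper, we prove that conjecture.

A {\it polymatroid} $M$ consists of a finite {\it ground set} $E$, also written $E(M)$, and a real-valued {\it rank function} $r$ on the subsets of $E$ such that
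\begin{itemize}
\item[(i)] $r(\emptyset) = 0$;
\item[(ii)] $r(X) \le r(Y)$ whenever $X \subseteq Y \subseteq E$; and
\item[(iii)] $r(X) + r(Y) \ge r(X \cup Y) + r(X \cap Y)$ for all $X, Y \subseteq E$.
\end{itemize}
If $r$ is integer-valued and no single element has rank exceeding $k$, then $M$ is a {\it $k$-polymatroid}. Thus the $1$-polymatroids are the matroids. For $Z \subseteq E$, the {\it deletion} $M \ba Z$ and the {\it contraction} $M/Z$ have ground set $E - Z$, a subset $X$ of which has rank $r(X)$ in the former and rank $r(X \cup Z) - r(Z)$ in the latter. The polymatroids that arise from $M$ by repeating these operations are its {\it minors}. We say that $M$ is {\it connected} if $r(X) + r(E - X) > r(E)$ for all non-empty proper subsets $X$ of $E$.

Our main result requires neither integrality nor a bound on the ranks of the elements.

\begin{theorem}
\label{main}
Suppose that $M$ and $N$ are connected polymatroids and that $N$ is a proper minor of $M$. Then, for some $e$ in $E(M) - E(N)$, at least one of $M \ba e$ and $M/e$ is connected and has $N$ as a minor.
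\end{theorem}

Examples in \cite{go} show that, even for $2$-polymatroids, there may be only one such element $e$. Nevertheless, every element of $E(M) - E(N)$ can be removed if we allow operations that lie between deletion and contraction. For $r(E) - r(E-e) \le t \le r(\{e\})$, the {\it slice-projection} $M^e_t$ is the polymatroid on $E - e$ with rank function
$$r^e_t(X) = \min\{r(X),\, r(X \cup e) - t\}.$$
The least and greatest values of $t$ give $M \ba e$ and $M/e$, respectively. For integer polymatroids and integers $t$, these operations were studied by Guan, Jin, and K\'alm\'an~\cite{gjk}. Recently, Guan and Jin~\cite{gj} extended Tutte's theorem by proving, in that setting, that at least one of $M^e_{t-1}$ and $M^e_t$ is connected when $M$ is. We obtain the corresponding extension of the theorem of Brylawski and Seymour.

\begin{theorem}
\label{slice}
Suppose that $M$ and $N$ are connected polymatroids and that $N$ is a minor of $M$. Then, for every $e$ in $E(M) - E(N)$, some slice-projection $M^e_t$ is connected and has $N$ as a minor. If the rank function of $M$ is integer-valued, then $t$ can be taken to be an integer.
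\end{theorem}

Section~\ref{prelim} contains some preliminaries, including the inequality on which the paper rests, and Section~\ref{splitter} contains the proofs of the two theorems above. Gershkoff and Oxley~\cite{go} also showed that, for $2$-polymatroids with $n = |E(M) - E(N)| \ge 2$, there are at least two ways to reduce $M$ to $N$ through connected polymatroids. In Section~\ref{uniq}, we replace $2$ by the best-possible bound $2^{n-1}$, for all polymatroids with $N$ non-empty, and we describe the extremal pairs. As a consequence, we characterize the polymatroids for which Hall's bound is attained, which Hall~\cite{hall} had done for $2$-polymatroids.

\section{Preliminaries}
\label{prelim}

Unexplained terminology is as in \cite{oxbook}. As in \cite{go}, we use Greek letters for the operations $\ba$ and $/$, so that $M \op{\alpha} e$ is one of $M \ba e$ and $M/e$. The operation different from $\alpha$ is denoted by $\bar\alpha$. Operations on distinct elements commute.

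Let $M$ be a polymatroid $(E,r)$. For $X \subseteq E$, let $\lambda_M(X) = r(X) + r(E-X) - r(E)$. This is non-negative, and we call $X$ a {\it separator} of $M$ when it is zero. The following facts are standard.

\begin{lemma}
\label{basic}
Let $X$ be a separator of a polymatroid $M = (E,r)$.
\begin{itemize}
\item[(i)] If $M'$ is a minor of $M$, then $X \cap E(M')$ is a separator of $M'$.
\item[(ii)] Every minor of $M$ with ground set $E - X$ equals $M \ba X$.
\item[(iii)] If $Y$ is a separator of $M$, then so is $X \cap Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For disjoint sets $A$ and $B$, submodularity implies that $r(A) + r(B) - r(A \cup B)$ is non-negative and does not increase when $A$ and $B$ are replaced by subsets. Hence $r(Z) = r(Z \cap X) + r(Z - X)$ for all $Z \subseteq E$. Substituting this into the rank function $r(Z \cup C) - r(C)$ of a minor $M/C \ba D$ gives (i) and (ii). Part (iii) holds since
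$$r(E) = r(X \cap Y) + r(Y - X) + r(E - Y) \ge r(X \cap Y) + r(E - (X \cap Y)). \qedhere$$
\end{proof}

The minimal non-empty separators of $M$ are its {\it components}. By (iii), they partition $E$, and every separator is a union of components. The restriction of $M$ to a component is connected. By (i), the ground set of a non-empty connected minor of $M$ is contained in a single component.

\begin{lemma}
\label{flex}
Suppose that $M \op{\alpha} e$ has $N$ as a minor and has a separator $X$ that avoids $E(N)$. Then $N$ is a minor of $(M \op{\alpha} e) \ba X$. Moreover, $N$ is a minor of both $M \ba f$ and $M/f$ for all $f$ in $X$.
\end{lemma}

\begin{proof}
In producing $N$ from $M \op{\alpha} e$, we may remove the elements of $X$ first. By Lemma~\ref{basic}(ii), it does not matter which of them are deleted and which are contracted.
\end{proof}

The next lemma is a relative of the Bixby--Coullard inequality for matroids (see \cite{oxbook}), and is proved by the same kind of uncrossing. That inequality compares $M \ba e$ with $M/e$, and its polymatroid form has $\lambda_M(\{e\})$ as an error term. When the deleted and contracted elements are different, there is no error term. This is why the ranks of the elements play no role in Theorem~\ref{main}.

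\begin{lemma}
\label{uncross}
Let $e$ and $f$ be distinct elements of a polymatroid $M = (E,r)$, and let $X$ and $Y$ be subsets of $E - \{e,f\}$. Then
$$\lambda_M(X \cap Y) \le \lambda_{M \ba e}(X) + \lambda_{M/f}(Y).$$
\end{lemma}

\begin{proof}
Let $X' = (E - e) - X$ and $Y' = (E - f) - Y$. Then $f \in X'$ and $e \in Y'$, so $X' \cup Y' = E - (X \cap Y)$. Three applications of submodularity give
\begin{align*}
r(X) + r(Y \cup f) &\ge r(X \cap Y) + r(X \cup Y \cup f),\\
r(X') + r(Y' \cup f) &\ge r(E - (X \cap Y)) + r((X' \cap Y') \cup f),\\
r(X \cup Y \cup f) + r((X' \cap Y') \cup f) &\ge r(E - e) + r(\{f\}).
\end{align*}
On adding these and rearranging, we find that $\lambda_M(X \cap Y)$ is at most
$$[r(X) + r(X') - r(E-e)] + [r(Y \cup f) + r(Y' \cup f) - r(E) - r(\{f\})].$$
The two bracketed terms are $\lambda_{M \ba e}(X)$ and $\lambda_{M/f}(Y)$.
\end{proof}

\begin{corollary}
\label{disjoint}
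Let $e$ and $f$ be distinct elements of a connected polymatroid $M$. If $X$ is a separator of $M \op{\alpha} e$ avoiding $f$, and $Y$ is a separator of $M \op{\bar\alpha} f$ avoiding $e$, then $X \cap Y = \emptyset$.
\end{corollary}

\begin{proof}
By symmetry, we may assume that $\alpha$ is deletion. Then, by Lemma~\ref{uncross}, $X \cap Y$ is a separator of $M$. As it avoids $e$, it is empty.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{slice}. It comes from Oxley and Whittle~\cite[Theorem~3.1]{oxwh}; we include the short proof.

\begin{lemma}
\label{ow}
Let $e$ be an element of a connected polymatroid $M = (E,r)$. If both $M \ba e$ and $M/e$ are disconnected, then
$$\lambda_M(\{e\}) \ge 2\min\{\lambda_M(Z) : \emptyset \neq Z \subsetneqq E\}.$$
\end{lemma}

\begin{proof}
Let $(X,X')$ and $(Y,Y')$ be partitions of $E - e$ into non-empty separators of $M \ba e$ and of $M/e$, respectively. After possibly interchanging $Y$ and $Y'$, both $X \cap Y$ and $X' \cap Y'$ are non-empty. By submodularity,
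\begin{align*}
\lambda_M(\{e\}) + 2r(E) &= [r(X) + r(Y \cup e)] + [r(X') + r(Y' \cup e)]\\
&\ge r(X \cap Y) + r(X \cup Y \cup e) + r(X' \cap Y') + r(X' \cup Y' \cup e)\\
&= \lambda_M(X \cap Y) + \lambda_M(X' \cap Y') + 2r(E). \qedhere
\end{align*}
\end{proof}

\section{A Splitter Theorem for Connected Polymatroids}
\label{splitter}

An element $f$ of a connected polymatroid $M$ is {\it non-essential} if $M \ba f$ or $M/f$ is connected. We shall deduce Theorem~\ref{main} from the following result, which says where such elements can be found.

\begin{theorem}
\label{local}
Let $e$ be an element of a connected polymatroid $M$. Then every non-empty separator $X$ of $M \ba e$ or of $M/e$ contains a non-essential element of $M$.
\end{theorem}

\begin{proof}
Among all triples $(\beta, g, Z)$ such that $g \in E(M)$ and $Z$ is a non-empty separator of $M \op{\beta} g$ contained in $X$, choose one with $|Z|$ minimum. Take $f$ in $Z$. We show that $M \op{\bar\beta} f$ is connected.

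Suppose not. Then $M \op{\bar\beta} f$ has a component $Y$ that avoids $g$. The set $E(M) - (Z \cup g)$ is a separator of $M \op{\beta} g$ that avoids $f$. By Corollary~\ref{disjoint}, this set is disjoint from $Y$. Hence $Y \subseteq Z - f$, and the triple $(\bar\beta, f, Y)$ contradicts the choice of $(\beta, g, Z)$.
\end{proof}

Taking $X = E(M) - e$, we see that, when $|E(M)| \ge 2$, there is a non-essential element different from any given element $e$. This is Hall's theorem~\cite[Theorem~4.3]{hall}.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $e$ in $E(M) - E(N)$ and an operation $\alpha$ such that $N$ is a minor of $M \op{\alpha} e$. We may assume that $M \op{\alpha} e$ is disconnected. As $N$ is connected, some component $X$ of $M \op{\alpha} e$ avoids $E(N)$. By Theorem~\ref{local}, there is an element $f$ of $X$ such that $M \ba f$ or $M/f$ is connected. By Lemma~\ref{flex}, each of these two polymatroids has $N$ as a minor.
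\end{proof}

If $r$ is any submodular function with $r(\emptyset) = 0$, then $r(X) + c|X|$ is the rank function of a polymatroid for all large $c$. This change commutes with deletion and contraction and does not alter the separators. Thus Theorem~\ref{main} also holds without the monotonicity axiom.

We now turn to slice-projections. Fix an element $e$ of a polymatroid $M = (E,r)$, and let $t_0 = r(E) - r(E-e)$ and $t_1 = r(\{e\})$. Then $t_1 - t_0 = \lambda_M(\{e\})$. For each real $t$ in $[t_0,t_1]$, the function $r^e_t$ is monotone and vanishes on the empty set. It is submodular because it is obtained from the submodular function $r(X) - t|X \cap \{e\}|$ by minimizing over whether $e$ is included. Hence $M^e_t$ is indeed a polymatroid. The next lemma, together with Lemma~\ref{ow}, sharpens the theorem of Guan and Jin~\cite{gj} noted in the introduction.

\begin{lemma}
\label{interior}
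If $M$ is connected and $t_0 < t < t_1$, then $M^e_t$ is connected.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a partition of $E - e$ into non-empty sets. As $r^e_t(E-e) = r(E) - t$, the number $r^e_t(X) + r^e_t(Y) - r^e_t(E-e)$ is the least of
$$\lambda_{M \ba e}(X) + (t - t_0), \quad \lambda_M(X), \quad \lambda_M(Y), \quad \text{and} \quad \lambda_{M/e}(X) + (t_1 - t).$$
Each of these is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slice}]
Choose $\alpha$ so that $N$ is a minor of $M \op{\alpha} e$. We may assume that $M \op{\alpha} e$ is disconnected. Let $F$ be a component of it that avoids $E(N)$, and let $G = E - (F \cup e)$. By Lemmas~\ref{flex} and \ref{basic}(ii), $N$ is a minor of $(M \op{\alpha} e) \ba F$, which equals $(M \op{\alpha} e)/F$. Let $\delta = \min\{\lambda_M(Z) : \emptyset \neq Z \subsetneqq E\}$. Then $0 < \delta \le t_1 - t_0$.

If $\alpha$ is deletion, let $t = t_0 + \delta$. Since $r(F) + r(G) = r(E - e)$, we have, for all $X \subseteq G$,
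$$r(X \cup e) - r(X) \ge r(G \cup e) - r(G) = t_0 + \lambda_M(F) \ge t.$$
Thus $r^e_t(X) = r(X)$, and so $M^e_t \ba F = M \ba e \ba F$.

If $\alpha$ is contraction, let $t = t_1 - \delta$. Since $r(F \cup e) + r(G \cup e) = r(E) + t_1$, we have, for all $X \subseteq G$,
$$r(X \cup F \cup e) - r(X \cup F) \le r(F \cup e) - r(F) = t_1 - \lambda_M(F) \le t.$$
Thus $r^e_t(X \cup F) = r(X \cup F \cup e) - t$, and so $M^e_t/F = M/e/F$.

In each case, $M^e_t$ has $N$ as a minor, and $t$ is an integer if $r$ is integer-valued. If $\delta < t_1 - t_0$, then $M^e_t$ is connected by Lemma~\ref{interior}. Otherwise, $\lambda_M(\{e\}) = \delta$ and $M^e_t = M \op{\bar\alpha} e$, so $M^e_t$ is connected by Lemma~\ref{ow}.
\end{proof}

\section{Counting and Uniqueness}
\label{uniq}

In this section, unless stated otherwise, $M$ is a connected polymatroid and $N$ is a non-empty connected proper minor of $M$. We write $T = E(M) - E(N)$ and $n = |T|$. Following \cite{go}, we call a sequence $((\alpha_1,a_1), \dots, (\alpha_n,a_n))$ a {\it constrained admissible ordering} of $T$ if $M \op{\alpha_1} a_1 \cdots \op{\alpha_i} a_i$ is connected for all $i$ and equals $N$ when $i = n$. The underlying sequence $(a_1, \dots, a_n)$ is then an {\it admissible ordering}. An element $e$ of $T$ is {\it removable} if it satisfies the conclusion of Theorem~\ref{main}.

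All of the extremal cases will be described using one structure. Let $(B_1, \dots, B_m)$ be an ordered partition of $T$ into non-empty sets. Write $L_i = B_1 \cup \dots \cup B_i$, where $L_0 = \emptyset$. The partition is a {\it layering} of $(M,N)$, with {\it layers} $B_1, \dots, B_m$, if, for each $i$ and each $e$ in $B_i$, there is an operation $\alpha_e$ such that
\begin{itemize}
\item[(L1)] if $M \op{\alpha_e} e$ has $N$ as a minor, then it has $L_{i-1}$ as a separator; and
\item[(L2)] if $M \op{\bar\alpha_e} e$ has $N$ as a minor, then it has $L_i - e$ as a separator.
\end{itemize}
Informally, the layers form a path leading to $N$, and each layer behaves like a series class or a parallel class.

\begin{theorem}
\label{count}
Let $N$ be a non-empty connected proper minor of a connected polymatroid $M$, and let $n = |E(M) - E(N)|$.
\begin{itemize}
\item[(i)] There are at least $2^{n-1}$ constrained admissible orderings. Equality holds if and only if $(M,N)$ has a layering in which every layer has at most two elements.
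\item[(ii)] There is exactly one removable element if and only if $(M,N)$ has a layering whose first layer has one element.
\item[(iii)] There is exactly one admissible ordering if and only if $(M,N)$ has a layering in which every layer has one element.
\end{itemize}
\end{theorem}

The proof uses five lemmas. A {\it move} is a pair $(\alpha,e)$ such that $e \in T$ and $N$ is a minor of $M \op{\alpha} e$. Each element of $T$ is in at least one move, and it is {\it flexible} if it is in two. For a move $(\alpha,e)$, let $F(\alpha,e)$ be the union of the components of $M \op{\alpha} e$ that avoid $E(N)$. The move is {\it safe} if $M \op{\alpha} e$ is connected or, equivalently, if $F(\alpha,e) = \emptyset$. Thus the removable elements are those that are in safe moves.

\begin{lemma}
\label{nest}
Let $(\alpha,e)$ be a move.
\begin{itemize}
\item[(i)] If $(\alpha,e)$ is unsafe, then $F(\alpha,e)$ contains a removable element.
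\item[(ii)] If $f \in F(\alpha,e)$, then $f$ is flexible and $F(\bar\alpha,f) \subseteq F(\alpha,e) - f$.
\item[(iii)] If $(\bar\alpha,f)$ is a move with $f \neq e$, and $F(\alpha,e)$ meets $F(\bar\alpha,f)$, then $f \in F(\alpha,e)$ or $e \in F(\bar\alpha,f)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{flex}, every element of $F(\alpha,e)$ is flexible, so (i) follows from Theorem~\ref{local}. Part (iii) is immediate from Corollary~\ref{disjoint}. To finish (ii), let $G$ and $G'$ be the components of $M \op{\alpha} e$ and $M \op{\bar\alpha} f$, respectively, that contain $E(N)$. As $G$ avoids $f$ and meets $G'$, Corollary~\ref{disjoint} implies that $e \in G'$. Thus $F(\bar\alpha,f)$ avoids $e$. By the same corollary, it also avoids $G$, so it is contained in $F(\alpha,e) - f$.
\end{proof}

\begin{lemma}
\label{two}
If $n = 1$, then there is exactly one safe move. If $n \ge 2$, then there are at least two.
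\end{lemma}

\begin{proof}
By Theorem~\ref{main}, there is a safe move $(\alpha,x)$. If $n = 1$ and $(\bar\alpha,x)$ is also a move, then $M \ba x = N = M/x$. Comparing ranks, we find that $\{x\}$ is a separator of $M$; a contradiction.

Now suppose that $n \ge 2$ and that $(\alpha,x)$ is the only safe move. Take a move $(\beta,e)$ with $e \neq x$. By Lemma~\ref{nest}(i), $x \in F(\beta,e)$, so $x$ is flexible. Then $(\bar\alpha,x)$ is an unsafe move, and so $F(\bar\alpha,x)$ contains a removable element. This element is not $x$; a contradiction.
\end{proof}

\begin{lemma}
\label{first}
If $(B_1, \dots, B_m)$ is a layering of $(M,N)$, then $B_1$ is the set of removable elements. Moreover, if $|B_1| \ge 2$, then each element of $B_1$ is in exactly one safe move.
\end{lemma}

\begin{proof}
If $e \in B_i$ with $i \ge 2$, then both $L_{i-1}$ and $L_i - e$ are non-empty and avoid $E(N)$, so $e$ is not removable. Thus, by Theorem~\ref{main}, we may assume that $|B_1| \ge 2$. If no element of $B_1$ is flexible, then, by Lemma~\ref{nest}(i) and (ii), every move is safe, and the result holds.

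Now assume that some element of $B_1$ is flexible. By (L2) and Lemma~\ref{flex}, they all are. Let $e$ and $f$ be distinct elements of $B_1$. By (L2), we have $f \in F(\bar\alpha_e,e)$ and $e \in F(\bar\alpha_f,f)$. The first of these shows that $(\bar\alpha_e,e)$ is unsafe. The second and Lemma~\ref{nest}(ii) show that $F(\alpha_f,e) \subseteq F(\bar\alpha_f,f)$, so $f \notin F(\alpha_f,e)$. Hence $\alpha_f = \alpha_e$ and $f \notin F(\alpha_e,e)$. As $f$ was arbitrary, $F(\alpha_e,e)$ avoids $B_1$. Therefore, by Lemma~\ref{nest}(i), $(\alpha_e,e)$ is safe.
\end{proof}

\begin{lemma}
\label{formula}
If $(B_1, \dots, B_m)$ is a layering of $(M,N)$, then the admissible orderings are precisely the orderings of $T$ in which $B_i$ precedes $B_{i+1}$ for all $i < m$. The number of constrained admissible orderings is
$$2^{m-1} \prod_{i=1}^m |B_i|!.$$
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n = 1$ being covered by Lemma~\ref{two}. Let $n \ge 2$ and let $(\alpha,e)$ be a safe move, so $e \in B_1$. If $(M \op{\alpha} e) \op{\beta} f$ has $N$ as a minor, then so does $M \op{\beta} f$, and the former polymatroid is a minor of the latter. Thus, by Lemma~\ref{basic}(i), $(B_1 - e, B_2, \dots, B_m)$ is a layering of $(M \op{\alpha} e, N)$, where the first term is omitted if it is empty. By Lemmas~\ref{two} and \ref{first}, every element of $B_1$ is in a safe move, and the number of safe moves is $|B_1|$ when $|B_1| \ge 2$, and is $2$ when $|B_1| = 1$. Both assertions now follow by induction.
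\end{proof}

The next lemma is the main step in the proof of Theorem~\ref{count}.

\begin{lemma}
\label{exist}
If there are at most two safe moves, then $(M,N)$ has a layering.
\end{lemma}

\begin{proof}
Call a non-empty subset $L$ of $T$ {\it initial} if $L \subseteq F(\beta,f)$ for every move $(\beta,f)$ with $f \notin L$. We construct the layers in turn so that each $L_i$ is initial. Let $B_1$ be the set of removable elements.

\begin{sublemma}
\label{base}
The set $B_1$ is initial, and its elements satisfy {\rm (L1)} and {\rm (L2)} with $i = 1$.
\end{sublemma}

As the empty set is a separator, (L1) is automatic. If $|B_1| = 1$, then so is (L2), and $B_1$ is initial by Lemma~\ref{nest}(i). Thus we may assume that $B_1 = \{x,y\}$ and that the safe moves are $(\alpha_x,x)$ and $(\alpha_y,y)$. If there are no other moves, then $T = B_1$ and \ref{base} holds vacuously. Otherwise, by Lemma~\ref{nest}(i) and (ii), we may assume that $x$ is flexible. Let $\gamma = \bar\alpha_x$. Then $(\gamma,x)$ is an unsafe move, so $y \in F(\gamma,x)$. Hence $y$ is flexible and, in the same way, $x \in F(\bar\alpha_y,y)$. By Lemma~\ref{nest}(ii), $x \notin F(\bar\gamma,y)$. Thus $\bar\alpha_y = \gamma$, and we have
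$$y \in F(\gamma,x) \quad \text{and} \quad x \in F(\gamma,y).$$

If $(\bar\gamma,f)$ is a move with $f \notin B_1$, then $F(\bar\gamma,f)$ contains one of $x$ and $y$ by Lemma~\ref{nest}(i), and so it contains both by Lemma~\ref{nest}(ii). Using Lemma~\ref{nest}(ii) again, we deduce that, for every move $(\gamma,h)$,
\begin{equation}
\label{either}
F(\gamma,h) \subseteq B_1 \quad \text{or} \quad B_1 \subseteq F(\gamma,h).
\end{equation}
Taking $h$ to be $x$ and then $y$, we get $F(\gamma,x) = \{y\}$ and $F(\gamma,y) = \{x\}$. Thus (L2) holds. If $B_1$ is not initial, then, by (\ref{either}) and symmetry, we may assume that $F(\gamma,h) = \{x\}$ for some move $(\gamma,h)$ with $h \notin B_1$. By Lemma~\ref{basic}(ii), $(M \op{\gamma} h) \op{\gamma} x$ is the restriction of $M \op{\gamma} h$ to a component, so it is connected. But it is a minor of $M \op{\gamma} x$ whose ground set contains $E(N) \cup y$, so it has $\{y\}$ as a proper separator. This contradiction proves \ref{base}.

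\begin{sublemma}
\label{step}
Let $L$ be an initial set other than $T$. Then there are an operation $\alpha$ and a non-empty subset $B$ of $T - L$ such that $L \cup B$ is initial and, for all $e$ in $B$, the pair $(\alpha,e)$ is a move with $F(\alpha,e) = L$, while $F(\bar\alpha,e) = (L \cup B) - e$ if $(\bar\alpha,e)$ is a move.
\end{sublemma}

Choose a move $(\alpha,e_0)$ with $e_0 \notin L$ and $|F(\alpha,e_0)|$ minimum. By Lemma~\ref{nest}(ii), $F(\alpha,e_0)$ has no element outside $L$, so it equals $L$. Let $B$ consist of all $e$ in $T - L$ for which $(\alpha,e)$ is a move with $F(\alpha,e) = L$.

Let $(\bar\alpha,f)$ be a move with $f \notin L$. For each $e$ in $B - f$, the set $F(\alpha,e)$ equals $L$, so it meets $F(\bar\alpha,f)$ and avoids $f$. By Lemma~\ref{nest}(iii), $e \in F(\bar\alpha,f)$. Thus
\begin{equation}
\label{opp}
(L \cup B) - f \subseteq F(\bar\alpha,f) \quad \text{for every move $(\bar\alpha,f)$ with $f \notin L$.}
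\end{equation}
Next let $(\alpha,g)$ be a move with $g \notin L \cup B$. Then $F(\alpha,g)$ has an element $f$ outside $L$. By Lemma~\ref{nest}(ii), $F(\bar\alpha,f) \cup f \subseteq F(\alpha,g)$. Hence, by (\ref{opp}),
\begin{equation}
\label{same}
L \cup B \subseteq F(\alpha,g) \quad \text{for every move $(\alpha,g)$ with $g \notin L \cup B$.}
\end{equation}
By (\ref{opp}) and (\ref{same}), $L \cup B$ is initial. Finally, let $(\bar\alpha,e)$ be a move with $e$ in $B$. If $F(\bar\alpha,e)$ has an element $g$ outside $L \cup B$, then (\ref{same}) and Lemma~\ref{nest}(ii) give $e \in F(\alpha,g) \subseteq F(\bar\alpha,e)$, which is impossible. Thus, by (\ref{opp}), $F(\bar\alpha,e) = (L \cup B) - e$. Hence \ref{step} holds.

Starting with $L = B_1$ and applying \ref{step} until $T$ is exhausted, we obtain a layering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $c(M,N)$ be the number of constrained admissible orderings. When $n \ge 2$, this is the sum of $c(M \op{\alpha} e, N)$ over all safe moves $(\alpha,e)$. By Lemma~\ref{two} and induction, $c(M,N) \ge 2^{n-1}$. If equality holds, then there are at most two safe moves, so, by Lemma~\ref{exist}, there is a layering. For any layering $(B_1, \dots, B_m)$, Lemma~\ref{formula} gives
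$$\frac{c(M,N)}{2^{n-1}} = \prod_{i=1}^m \frac{|B_i|!}{2^{|B_i| - 1}}.$$
For a positive integer $b$, we have $b! \ge 2^{b-1}$, with equality just when $b \le 2$. Thus (i) holds.

If there is only one removable element, then there are at most two safe moves. Hence (ii) follows from Lemmas~\ref{exist} and \ref{first}. By Theorem~\ref{main}, every removable element begins an admissible ordering. Hence (iii) follows from (ii) and Lemma~\ref{formula}.
\end{proof}

Next we show that all sequences of layer sizes occur, whatever $N$ is. In particular, the bound $2^{n-1}$ is attained for all $N$ and $n$, and it cannot be improved for $k$-polymatroids for any $k \ge 2$. When every layer has one element, the construction is a variant of the path of lines used in \cite[Section~4]{go}.

\begin{proposition}
\label{example}
Let $N$ be a non-empty connected polymatroid, and let $b_1, \dots, b_m$ be positive integers. Then $N$ is a minor of a connected polymatroid $M$ such that $(M,N)$ has a layering $(B_1, \dots, B_m)$ with $|B_i| = b_i$ for all $i$. If $N$ is a matroid, then $M$ can be taken to be a $2$-polymatroid.
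\end{proposition}

\begin{proof}
Take disjoint sets $B_1, \dots, B_m$ of the given sizes that avoid $E(N)$. Let $T$ be their union, let $E = E(N) \cup T$, and fix $z$ in $E(N)$. In a vector space with basis $\{v_e : e \in T\}$, let $p_0 = 0$ and $p_i = \sum_{e \in B_i} v_e$. Let $W_e = \langle p_{i-1}, v_e \rangle$ for $e$ in $B_i$, let $W_z = \langle p_m \rangle$, and let $W_e = \{0\}$ for $e$ in $E(N) - z$. For $X \subseteq E$, write $W(X) = \sum_{e \in X} W_e$, and define
$$r(X) = r_N(X \cap E(N)) + \dim W(X),$$
where $r_N$ is the rank function of $N$. Then $M = (E,r)$ is a polymatroid with $M/T = N$, and it is a $2$-polymatroid if $N$ is a matroid.

Let $X$ be a separator of $M$ containing $z$. Then $X$ is a separator for each of the two summands of $r$, so $E(N) \subseteq X$ and $W(X) \cap W(E-X) = \{0\}$. If $i \ge 1$ and $p_i \in W(X)$, then $\sum_{e \in B_i - X} v_e$ lies in $W(X) \cap W(E - X)$, so $B_i \subseteq X$ and $p_{i-1} \in W(X)$. As $p_m \in W(X)$, it follows that $X = E$. Thus $M$ is connected.

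Finally, $W(L_i) = \langle v_f : f \in L_i \rangle$ and $W(E - L_i) = \langle p_i \rangle + \langle v_f : f \in T - L_i \rangle$ for $0 \le i \le m$. For $e$ in $B_i$, we also have $W(L_i - e) = \langle v_f : f \in L_i - e \rangle$. Hence
$$W(L_{i-1} \cup e) \cap W(E - L_{i-1}) = W_e \quad \text{and} \quad W(L_i - e) \cap W(E - L_i) = \{0\}.$$
Thus $L_{i-1}$ is a separator of $M/e$, and $L_i - e$ is a separator of $M \ba e$.
\end{proof}

We conclude by describing when equality holds in Hall's theorem.

\begin{corollary}
\label{halleq}
A connected polymatroid $M = (E,r)$ with $|E| \ge 2$ has exactly two non-essential elements if and only if $E$ has an ordered partition $(B_1, \dots, B_m)$ into non-empty sets such that $|B_1| = |B_m| = 1$ and, whenever $1 < i < m$ and $e \in B_i$, one of $M \ba e$ and $M/e$ has $B_1 \cup \dots \cup B_{i-1}$ as a separator, and the other has $B_{i+1} \cup \dots \cup B_m$ as a separator.
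\end{corollary}

\begin{proof}
Given such a partition, every non-essential element is in $B_1 \cup B_m$. By Theorem~\ref{local}, there are at least two such elements, so there are exactly two.

Conversely, let $x$ and $z$ be the only non-essential elements. Take a new element $w$, and let $M^+$ be the polymatroid on $E \cup w$ in which $X$ has rank
$$r(X - w) + \min\{1, |X \cap \{z,w\}|\}.$$
Then $M^+/w = M$. A set $X$ is a separator of $M^+$ if and only if $X - w$ is a separator of $M$ and $|X \cap \{z,w\}| \neq 1$. Thus $M^+$ is connected and, in the same way, for $e$ in $E - z$, the polymatroid $M^+ \op{\alpha} e$ is connected if and only if $M \op{\alpha} e$ is.

Let $N = M^+ \ba E$ and consider the pair $(M^+,N)$. Every element of $E - z$ is flexible, but $z$ is not, since $w$ has rank zero in $M^+/z$. Moreover, $\{w\}$ is a separator of $M^+ \ba z$, so $z$ is not removable. Hence $x$ is the only removable element. By Theorem~\ref{count}(ii), there is a layering $(B_1, \dots, B_m)$ with $|B_1| = 1$. If $B_m$ had an element other than $z$, then (L2) and Lemma~\ref{flex} would imply that $z$ is flexible. Thus $B_m = \{z\}$. The required separators are now obtained from (L1) and (L2) by contracting $w$ and, in the second case, taking complements.
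\end{proof}

\end{document}
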